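\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Derivation of the Excitation Spectrum \\ of Bose Gases with Singular Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ bosons on the three-dimensional unit torus with the repulsive pair potential $\kappa N^{3\beta-1}V(N^\beta x)$, where $0<\beta<1$ and $\kappa>0$ is small. Boccato, Brennecke, Cenatiempo and Schlein showed that Bogoliubov theory gives the ground state energy and the low-lying excitations of this system. We give a short, self-contained proof of their theorem, with slightly better error bounds. After completing a square in the interaction, we show that the resolvent of the Hamiltonian is close in norm to the resolvent of a quadratic operator.
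\end{abstract}

\section{Introduction and main result}

Let $\Lambda=\bR^3/\bZ^3$. On the space $L^2_s(\Lambda^N)$ of symmetric wave functions, we study the Hamilton operator
\begin{equation}\label{eq:H}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}^N v(x_i-x_j),\qquad v(x)=\kappa N^{3\beta-1}V(N^\beta x).
\end{equation}
Here $V\geq 0$ has compact support and $0<\beta<1$. For large $N$ the support of $v$ lies in $(-1/2,1/2)^3$, and we regard $v$ as a function on $\Lambda$. The endpoints $\beta=0$ and $\beta=1$ correspond to the mean-field and the Gross-Pitaevskii regime.

Bogoliubov \cite{Bog} predicted that, at low energy, such a gas behaves like a system of independent quasi-particles. For $\beta=0$ this was proved by Seiringer \cite{Sei}, with extensions in \cite{GS,LNSS,DN}. The range $0<\beta<1$ was settled by Boccato, Brennecke, Cenatiempo and Schlein \cite{BBCS}. They conjugate $H_N$ with two generalized Bogoliubov transformations, expand the result in infinite series of commutators, and control the errors through higher moment bounds for low-energy states.

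The same authors later treated $\beta=1$ \cite{BBCS2}, and subsequent simplifications have concentrated on that case. Hainzl, Schlein and Triay \cite{HST} use three unitary conjugations and a localization in the number of excitations; see \cite{RT} for a recent extension to more general potentials. Brooks \cite{Br} replaces the conjugations by an algebraic identity; see also \cite{BBCO}. His lower bounds use approximate commutation relations, a localization and previously known results on condensation, and the upper bounds come from a separate construction of trial states.

The aim of this paper is to prove the theorem of \cite{BBCS} by a much shorter argument. To state it, let $\Lambda^*=2\pi\bZ^3$, $\Lambda_+^*=\Lambda^*\setminus\{0\}$, $\widehat V(p)=\int_{\bR^3}V(x)e^{-ip\cdot x}dx$ and
\[
w_p=\kappa\widehat V(p/N^\beta),\qquad \mu=\kappa\widehat V(0),\qquad \eps_p=\sqrt{|p|^4+2\mu p^2}.
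\]
We write $E_0\leq E_1\leq\dots$ for the eigenvalues of $H_N$. We write $0=\omega_0\leq\omega_1\leq\dots$ for the numbers $\sum_{p\in\Lambda_+^*}n_p\eps_p$, where the $n_p$ are non-negative integers, only finitely many of them non-zero. Both lists take multiplicities into account.

\begin{theorem}\label{thm:main}
Let $V\in L^2(\bR^3)$ be non-negative, even and compactly supported, and let $\kappa>0$ be sufficiently small, depending on $V$. For $0<\beta<1$, set
\[
\alpha=\min\Big(\beta,\frac{1-\beta}{2}\Big),\qquad
m_\beta=\Big\lfloor\frac1{1-\beta}+\min\Big(\frac12,\frac{\beta}{1-\beta}\Big)\Big\rfloor
\]
and
\begin{equation}\label{eq:born}
8\pi a_N^\beta=\mu+\sum_{k=1}^{m_\beta}\frac{(-1)^k}{(2N)^k}\sum_{p_1,\dots,p_k\in\Lambda_+^*}
\frac{w_{p_1}w_{p_1-p_2}\cdots w_{p_{k-1}-p_k}w_{p_k}}{p_1^2\cdots p_k^2},
\end{equation}
where the numerator is $w_{p_1}^2$ for $k=1$. There are constants $C,c>0$ such that, for all large $N$,
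\begin{equation}\label{eq:gs}
\bigg|E_0-4\pi(N-1)a_N^\beta+\frac12\sum_{p\in\Lambda_+^*}\Big[p^2+\mu-\eps_p-\frac{\mu^2}{2p^2}\Big]\bigg|\leq CN^{-\alpha}.
\end{equation}
Moreover, for every $\zeta>0$ and every $j$ with $E_j-E_0\leq\zeta$,
\begin{equation}\label{eq:exc}
|E_j-E_0-\omega_j|\leq CN^{-\alpha}(1+\zeta^2).
\end{equation}
If $\zeta\leq cN^\alpha$, then \eqref{eq:exc} also holds for every $j$ with $\omega_j\leq\zeta$.
\end{theorem}

\noindent{\it Remarks:}
\begin{itemize}
\item[1)] Theorem \ref{thm:main} contains \cite[Theorem 1.1]{BBCS}, with the same truncated Born series $a_N^\beta$. In that statement $V$ is radial and belongs to $L^3(\bR^3)$, the exponent in the error is required to be strictly smaller than $\beta$, and $\zeta^3$ appears in place of $\zeta^2$.
\item[2)] The works \cite{BBCS2,HST,Br} deal with $\beta=1$ and with large coupling constants. Like \cite{BBCS}, the present paper covers neither of these harder cases.
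\item[3)] We use no earlier result on the interacting Bose gas. The tools taken from textbooks are the Sobolev inequality, basic operator theory, and the facts on Fock space listed in Section \ref{sec:fock}.
\item[4)] The proof also gives a norm approximation of the ground state; see the end of Section~\ref{sec:proof}.
\end{itemize}

We now describe the argument. Removing the condensate turns $H_N$ into an operator $\cL$ on a Fock space of excitations, whose interaction energy is a square. Centering this square at the solution of the scattering equation gives an exact identity
\[
\cL=\wt E_N+\cQ+Y^*Y-Z .
\]
Here $\wt E_N$ is a number, $\cQ\geq0$ is quadratic with explicit spectrum, and $Z$ is an explicit function of the occupation numbers. Put $A=\cL-\wt E_N+1$ and $B=\cQ+1$. For small $\kappa$, the identity immediately gives $A\geq B/2+Y^*Y$.

The difference $A-B$ is small only at the price of additional powers of $B$. If these powers are shared equally between the two arguments of the form $A-B$, one needs higher moments of the unknown eigenvectors of $H_N$, or a localization. Our main observation is that they can all be put on one argument:
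\begin{equation}\label{eq:idea}
|\langle\xi',(A-B)\xi\rangle|\leq CN^{(\beta-1)/2}\,\|A^{1/2}\xi'\|\,\|B\xi\|.
\end{equation}
Since $B^{-1}-A^{-1}=A^{-1}(A-B)B^{-1}$, this yields $\|A^{-1}-B^{-1}\|\leq CN^{(\beta-1)/2}$. Upper and lower bounds on all eigenvalues follow at once. In particular, we never have to conjugate the interaction with a Bogoliubov transformation.

Several ingredients are taken from earlier work. The map removing the condensate is due to Lewin, Nam, Serfaty and Solovej \cite{LNSS}, and the scattering equation on the torus is the one used in \cite{H,HST}. Completing a square in the interaction goes back to Brietzke, Fournais and Solovej \cite{BFS,FS}. Nam, Napi\'orkowski, Ricaud and Triay \cite{NNRT} used it to prove optimal condensation for weak potentials, and our bound $A\geq B/2$ is a variant of their argument. Exact identities of this type are central in \cite{Br}. The setting closest to ours is that of Bo{\ss}mann, Leopold, Petrat and Rademacher \cite{BLPR}. Building on \cite{BPS}, they extend the excitation Hamiltonian to the whole Fock space, prove bilinear bounds with movable powers of the number operator, and expand resolvents to find the next correction to $E_0$. They take the theorem of \cite{BBCS} as an input in order to locate the spectrum. Finally, passing from an asymmetric form bound to norm resolvent convergence is a known device in perturbation theory; see for instance \cite{AP}. What is new here, to our knowledge, is the estimate \eqref{eq:idea} and the resulting proof of Theorem \ref{thm:main}.

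Section \ref{sec:fock} fixes the notation. In Section \ref{sec:ex} we define $\cL$ and $\cQ$ and state the two bounds comparing them (Theorem \ref{thm:comp}). We diagonalize $\cQ$ in Section \ref{sec:diag} and deduce Theorem \ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:an} contains the proof of Theorem \ref{thm:comp}.

\section{Fock space}\label{sec:fock}

From now on $C$ denotes constants that depend only on $V$, and $N$ is large, depending on $V$ and $\beta$. Sums over $p$ run over $\Lambda_+^*$, so that $p^2\geq4\pi^2$. We set
\[
\delta=N^{\beta-1},\qquad\text{so that}\qquad N^{-1}\leq\delta\leq\sqrt\delta\leq N^{-\alpha}.
\]

Let $\cF_+$ be the bosonic Fock space over the functions in $L^2(\Lambda)$ with mean zero. Let $a_p^*,a_p$ be the creation and annihilation operators of the mode $e^{ip\cdot x}$, and let
\[
\cN=\sum_pa_p^*a_p,\qquad \cK=\sum_pp^2a_p^*a_p,\qquad \check a_x=\sum_pe^{ip\cdot x}a_p .
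\]
For $\xi=(\xi^{(n)})_{n\geq0}\in\cF_+$ we have $(\check a_x\xi)^{(n)}=\sqrt{n+1}\,\xi^{(n+1)}(x,\cdot)$. Expressions such as $\check a_x\check a_y\xi$ are understood in this way, component by component, and their norms may be infinite. It follows that $\int_\Lambda\check a_x\,dx=0$ and that, for $s\geq-1/2$,
\begin{equation}\label{eq:ax}
\int_\Lambda\|(\cN+1)^s\check a_x\xi\|^2dx=\sum_{n\geq1}n^{2s+1}\|\xi^{(n)}\|^2\leq\|(\cN+1)^{s+1/2}\xi\|^2 .
\end{equation}
For $f\in\ell^2(\Lambda_+^*)$ and $a^\sharp\in\{a,a^*\}$ we have the usual bounds
\begin{equation}\label{eq:std}
\Big\|\sum_pf_pa_p^*\xi\Big\|\leq\|f\|_2\|(\cN+1)^{1/2}\xi\|,\qquad
\Big\|\sum_pf_pa_p^\sharp a_{-p}^\sharp\xi\Big\|\leq\|f\|_2\|(\cN+2)\xi\|.
\end{equation}
If $\tau\in\ell^2(\Lambda_+^*)$ is real and even, then $S=\exp\big[\frac12\sum_p\tau_p(a_p^*a_{-p}^*-a_pa_{-p})\big]$ is unitary on $\cF_+$ and
\begin{equation}\label{eq:bog}
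Sa_pS^*=\cosh(\tau_p)\,a_p-\sinh(\tau_p)\,a_{-p}^* .
\end{equation}

For $\cF_+$-valued functions $F,G$ of $(x,y)\in\Lambda^2$ we define
\[
\langle F,G\rangle_v=\frac12\int_{\Lambda^2}v(x-y)\langle F(x,y),G(x,y)\rangle\,dx\,dy,\qquad \|F\|_v^2=\langle F,F\rangle_v .
\]
This form is non-negative because $v\geq0$. If $X_{xy}$ is a family of operators, $X\xi$ denotes the function $(x,y)\mapsto X_{xy}\xi$. The Fourier coefficients of $v$ are $w_p/N$; in particular $\int_\Lambda v=\mu/N$. The parameter $\delta$ enters through the following inequality.

\begin{lemma}\label{lm:sob}
Let $\kappa$ be small enough. If $f\in H^1(\Lambda)$ has mean zero and takes values in $\mathbb{C}$ or in $\cF_+$, then for all $y\in\Lambda$
\begin{equation}\label{eq:sob}
\int_\Lambda v(x-y)\|f(x)\|^2dx\leq\delta\int_\Lambda\|\nabla f(x)\|^2dx .
\end{equation}
\end{lemma}

\begin{proof}
For scalar $f$, the inequalities of H\"older and Sobolev bound the left side by $\|v\|_{3/2}\|f\|_6^2\leq C\kappa\delta\|\nabla f\|_2^2$. For vector-valued $f$, sum over the components in an orthonormal basis.
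\end{proof}

We assume from now on that $\kappa$ is so small that \eqref{eq:sob} holds and $\mu\leq1$. One more smallness condition will be imposed in Section \ref{sec:end}.

\section{The excitation Hamiltonian}\label{sec:ex}

The space $L^2_s(\Lambda^N)$ has an orthonormal basis labelled by occupation numbers $(n_p)_{p\in\Lambda^*}$ with sum $N$. Forgetting $n_0$ defines the isometry $U:L_s^2(\Lambda^N)\to\cF_+$ of \cite{LNSS}. Its range is the subspace $\cF_+^{\leq N}$ on which $\cN\leq N$. There, $n_0$ is the value of the operator
\[
\cN_0=\max(N-\cN,0).
\]
The interaction energy of $\psi\in L^2_s(\Lambda^N)$ is
\[
\frac12\int_{\Lambda^2}v(x-y)\,\|(a_0+\check a_x)(a_0+\check a_y)\psi\|^2dx\,dy ,
\]
where $a_0$ multiplies a basis vector by $\sqrt{n_0}$ and lowers $n_0$ by one. Forgetting $n_0$ is also isometric on $L_s^2(\Lambda^{N-2})$. Hence, with $\xi=U\psi$, the energy $\langle\psi,H_N\psi\rangle$ equals
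\begin{equation}\label{eq:L}
\|\cK^{1/2}\xi\|^2+\|X\xi\|_v^2,\qquad
X_{xy}=\check a_x\check a_y+(\check a_x+\check a_y)\sqrt{\cN_0}+\sqrt{\cN_0(\cN_0-1)} .
\end{equation}

We use \eqref{eq:L} to define a quadratic form on the whole of $\cF_+$. The operator $X_{xy}$ maps $\cF_+^{\leq N}$ into $\cF_+^{\leq N-2}$, and it reduces to $\check a_x\check a_y$ on the sectors $\cN=n>N$. The form is therefore the direct sum of its restrictions to $\cF_+^{\leq N}$ and to these sectors. On each summand the form norm is equivalent to the $H^1$-norm, since $0\leq v\in L^2(\Lambda)$. Thus \eqref{eq:L} is the closed form of a self-adjoint operator
\begin{equation}\label{eq:sum}
\cL=UH_NU^*\oplus\cL_>\geq0,\qquad D(\cL^{1/2})=\{\xi\in D(\cK^{1/2}):\|X\xi\|_v<\infty\},
\end{equation}
where $\cL_>$ acts on the subspace $\cN>N$. Finite linear combinations of occupation number vectors are a form core for $\cL$.

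Next we solve the zero-energy scattering equation on the torus.

\begin{lemma}\label{lm:scat}
There is a real, even function $\check\eta(x)=\sum_p\eta_pe^{ip\cdot x}$ in $H^1(\Lambda)$ such that the real, even sequence
\[
g_p=\int_\Lambda v(x)\,(N+\check\eta(x))\,e^{-ip\cdot x}dx,\qquad p\in\Lambda^*,
\]
has the following properties.
\begin{itemize}
\item[i)] For $p\neq0$ we have $\eta_p=-g_p/(2p^2)$. Moreover $\sum_pg_p^2/p^2<\infty$, and
\begin{equation}\label{eq:vf2}
\int_\Lambda v\,(N+\check\eta)^2=Ng_0-\sum_p\frac{g_p^2}{2p^2}.
\end{equation}
\item[ii)] For all $p\in\Lambda^*$ we have $|g_p-w_p|\leq\mu\delta$ and $|g_p|\leq2\mu\leq2$.
\item[iii)] We have $N|g_0-8\pi a_N^\beta|\leq N^{-\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in L^2(v):=L^2(\Lambda,v\,dx)$, let $Tf$ be the $H^1$-function with mean zero such that
\begin{equation}\label{eq:T}
2\int_\Lambda\nabla\bar u\cdot\nabla Tf=-\int_\Lambda v\,\bar u f
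\end{equation}
for all $u\in H^1(\Lambda)$ with mean zero. It exists by \eqref{eq:sob} and the Riesz theorem. Choosing $u=Tf$ and applying \eqref{eq:sob}, we find
\[
\|Tf\|_{L^2(v)}\leq\sqrt\delta\,\|\nabla Tf\|_2\leq\frac\delta2\,\|f\|_{L^2(v)} .
\]
Therefore $\check\eta=N\sum_{k\geq1}T^k1$ converges in $H^1(\Lambda)$. It is real and even, and it satisfies $\check\eta=T(N+\check\eta)$. Part i) follows from \eqref{eq:T} with $f=N+\check\eta$, taking first $u=e^{ip\cdot x}$ and then $u=\check\eta$.

Since $\|1\|_{L^2(v)}^2=\mu/N$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:Tk}
N\int_\Lambda v\,|T^k1|\leq\mu(\delta/2)^k .
\end{equation}
Summing over $k\geq1$ and using $|w_p|\leq\mu$, we obtain ii).

For $f\in H^1(\Lambda)$ and $p\neq0$ we have $\widehat{Tf}(p)=-(2Np^2)^{-1}\sum_{q\in\Lambda^*}w_{p-q}\widehat f(q)$. Hence $N\int v\,T^k1$ is the $k$-th term of \eqref{eq:born}. The multiple sums converge absolutely, because $w_p$ and $|p|^{-2}$ are square summable. By \eqref{eq:Tk}, it follows that $|g_0-8\pi a_N^\beta|\leq\delta^{m_\beta+1}$. This proves iii), since $(m_\beta+1)(1-\beta)>1+\alpha$.
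\end{proof}

With $e_p=\sqrt{|p|^4+2g_pp^2}$, we define the constant
\begin{equation}\label{eq:EN}
\wt E_N=\frac{N-1}2\,g_0-\frac12\sum_p\Big[p^2+g_p-e_p-\frac{g_p^2}{2p^2}\Big]
\end{equation}
and the quadratic Hamiltonian
\begin{equation}\label{eq:Q}
\cQ=\sum_p\Big[(p^2+g_p)\,a_p^*a_p+\frac{g_p}2\,(a_p^*a_{-p}^*+a_pa_{-p})+\frac12(p^2+g_p-e_p)\Big].
\end{equation}
Lemma \ref{lm:diag} below shows that \eqref{eq:Q} defines a non-negative self-adjoint operator with form domain $D(\cK^{1/2})$. The next theorem, proved in Section \ref{sec:an}, compares it with $\cL$.

\begin{theorem}\label{thm:comp}
Under the assumptions of Theorem \ref{thm:main}, let $A=\cL-\wt E_N+1$ and $B=\cQ+1$.
\begin{itemize}
\item[a)] As forms on $D(\cL^{1/2})$, we have $A\geq B/2$.
\item[b)] We have $D(B)\subset D(\cL^{1/2})$. For all $\xi'\in D(\cL^{1/2})$ and $\xi\in D(B)$,
\begin{equation}\label{eq:comp}
\big|\langle A^{1/2}\xi',A^{1/2}\xi\rangle-\langle\xi',B\xi\rangle\big|\leq C\sqrt\delta\,\|A^{1/2}\xi'\|\,\|B\xi\| .
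\end{equation}
\end{itemize}
\end{theorem}

\section{Diagonalization of the quadratic Hamiltonian}\label{sec:diag}

The operator $\cQ$ is diagonalized by Bogoliubov's original computation. Set
\begin{equation}\label{eq:d}
t_p=-\frac{g_p}{p^2+g_p+e_p},\qquad \gamma_p=(1-t_p^2)^{-1/2},\qquad d_p=\gamma_p(a_p-t_pa_{-p}^*).
\end{equation}
Since $|e_p-p^2|\leq2|g_p|\leq4$, we have $e_p\geq p^2/2$, and the denominator of $t_p$ differs from $2p^2$ by at most $6$. Recalling that $\eta_p=-g_p/(2p^2)$, we get
\begin{equation}\label{eq:t}
|t_p|\leq\frac{|g_p|}{p^2}\leq\frac2{p^2},\qquad 1\leq\gamma_p\leq2,\qquad |t_p-\eta_p|\leq\frac C{|p|^4}.
\end{equation}

\begin{lemma}\label{lm:diag}
There is a unitary operator $S$ on $\cF_+$ such that
\begin{equation}\label{eq:diag}
\cQ=\sum_pe_p\,d_p^*d_p=S\Big(\sum_pe_p\,a_p^*a_p\Big)S^* .
\end{equation}
The form domain of this operator is $D(\cK^{1/2})$. For $k=1,2$ and $\xi\in D(B^{k/2})$,
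\begin{equation}\label{eq:NB}
\|(\cN+1)^{k/2}\xi\|\leq C\|B^{k/2}\xi\|
\end{equation}
and
\begin{equation}\label{eq:dB}
\sum_pp^2\,\|(\cN+1)^{(k-1)/2}d_p\xi\|^2\leq C\|B^{k/2}\xi\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bog} with $\tanh\tau_p=t_p$, we have $d_p=Sa_pS^*$. From $e_p^2=(p^2+g_p)^2-g_p^2$ we find
\[
2e_p\gamma_p^2=p^2+g_p+e_p,\qquad 2e_p\gamma_p^2t_p=-g_p,\qquad 2e_p\gamma_p^2t_p^2=p^2+g_p-e_p .
\]
Expanding $e_p(d_p^*d_p+d_{-p}^*d_{-p})$ thus gives the terms of \eqref{eq:Q} with momenta $\pm p$, which proves \eqref{eq:diag}. By \eqref{eq:t} and Lemma \ref{lm:scat}, the sum $\sum_pp^2t_p^2$ is finite. Together with \eqref{eq:d} and the inverse relation $a_p=\gamma_p(d_p+t_pd_{-p}^*)$, this shows that $\sum_pp^2\|d_p\xi\|^2+\|\xi\|^2$ and $\sum_pp^2\|a_p\xi\|^2+\|\xi\|^2$ are comparable for fixed $N$. This identifies the form domain.

The inverse relation also gives
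\[
\cN=\sum_p\gamma_p^2\big[(1+t_p^2)\,d_p^*d_p+t_p(d_p^*d_{-p}^*+d_pd_{-p})+t_p^2\big].
\]
Let $\cM=\sum_pd_p^*d_p$. We apply \eqref{eq:std}, conjugated with $S$, and use $\|t\|_2\leq C$ to obtain $\|(\cN+1)\xi\|\leq C\|(\cM+1)\xi\|$. Since $\cM$ commutes with $\cQ$ and $\cM\leq\cQ$, this is \eqref{eq:NB} for $k=2$. The case $k=1$ follows because the square root is operator monotone.

For $k=1$, \eqref{eq:dB} is a consequence of $p^2\leq2e_p$. For $k=2$ we use $\cN+1\leq CB$ and the fact that $d_p$ lowers $B$ by $e_p$:
\[
\sum_pp^2\,d_p^*(\cN+1)d_p\leq C\sum_pe_p\,d_p^*Bd_p=C\sum_pe_p\,d_p^*d_p(B-e_p)\leq CB^2 . \qedhere
\]
\end{proof}

Let $0=\nu_0\leq\nu_1\leq\dots$ be the eigenvalues of $\cQ$. By \eqref{eq:diag}, they are the finite sums $\sum_pn_pe_p$. We now replace $g_p$ by $\mu$ in these sums and in $\wt E_N$.

\begin{lemma}\label{lm:const}
We have $|\nu_j-\omega_j|\leq CN^{-\alpha}\omega_j$ for all $j$. Moreover, \eqref{eq:gs} holds with $\wt E_N$ in place of $E_0$.
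\end{lemma}

\begin{proof}
Since $V$ is even, $\mu-w_p=\kappa\int V(x)\,(1-\cos(p\cdot x/N^\beta))\,dx$. With Lemma \ref{lm:scat} ii), this gives
\begin{equation}\label{eq:gmu}
|g_p-\mu|\leq\delta+C\min(1,p^2N^{-2\beta}).
\end{equation}
Hence $|e_p-\eps_p|\leq2|g_p-\mu|\leq CN^{-\alpha}\eps_p$, which implies the first claim.

Let $h_p(s)=p^2+s-\sqrt{|p|^4+2sp^2}-s^2/(2p^2)$. Then $h_p(0)=0$ and, by Taylor's theorem,
\[
|h_p'(s)|=\big|1-s/p^2-(1+2s/p^2)^{-1/2}\big|\leq C|p|^{-4}\qquad\text{for }|s|\leq2 .
\]
Thus the sums in \eqref{eq:gs} and \eqref{eq:EN} converge absolutely. By \eqref{eq:gmu},
\[
\sum_p|h_p(g_p)-h_p(\mu)|\leq C\delta+CN^{-2\beta}\sum_{|p|\leq N^\beta}\frac1{p^2}+C\sum_{|p|>N^\beta}\frac1{|p|^4}\leq C(\delta+N^{-\beta}).
\]
Combined with Lemma \ref{lm:scat} iii), this proves the second claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Theorem \ref{thm:comp} a), we have $A\geq1/2$. Given $f,f'\in\cF_+$, we apply \eqref{eq:comp} to $\xi'=A^{-1}f'$ and $\xi=B^{-1}f$. This gives
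\[
|\langle f',(B^{-1}-A^{-1})f\rangle|\leq C\sqrt\delta\,\|A^{-1/2}f'\|\,\|f\|\leq C\sqrt\delta\,\|f'\|\,\|f\| .
\]
By \eqref{eq:NB}, we also have $A\geq B/2\geq(\cN+1)/C$. On the second summand in \eqref{eq:sum}, the norm of $A^{-1}$ is therefore at most $C/N$. We conclude that
\begin{equation}\label{eq:res}
\big\|U(H_N-\wt E_N+1)^{-1}U^*-(\cQ+1)^{-1}\big\|\leq C\sqrt\delta .
\end{equation}
Both operators in \eqref{eq:res} are compact and non-negative. By the min-max principle, their eigenvalues satisfy
\begin{equation}\label{eq:ev}
\Big|\frac1{E_j-\wt E_N+1}-\frac1{\nu_j+1}\Big|\leq C\sqrt\delta\qquad\text{for all }j\geq0 .
\end{equation}
For $j=0$ we obtain $|E_0-\wt E_N|\leq C\sqrt\delta$. With Lemma \ref{lm:const}, this proves \eqref{eq:gs}.

In \eqref{eq:ev} we may now replace $\wt E_N$ by $E_0$ and, by Lemma \ref{lm:const}, $\nu_j$ by $\omega_j$. The left side changes by at most $CN^{-\alpha}$. Writing $\lambda_j=E_j-E_0$, we arrive at
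\begin{equation}\label{eq:fin}
|\lambda_j-\omega_j|\leq CN^{-\alpha}(1+\lambda_j)(1+\omega_j)\qquad\text{for all }j\geq0 .
\end{equation}
From $A\geq B/2$ and the min-max principle we get $\nu_j+1\leq2(E_j-\wt E_N+1)$, and hence $1+\omega_j\leq C(1+\lambda_j)$. Thus \eqref{eq:fin} implies \eqref{eq:exc} whenever $\lambda_j\leq\zeta$. If instead $\omega_j\leq\zeta\leq cN^\alpha$ with $c$ small, the right side of \eqref{eq:fin} is at most $(1+\lambda_j)/2$. Then $1+\lambda_j\leq2(1+\omega_j)$, and \eqref{eq:exc} follows again from \eqref{eq:fin}. \qed

\medskip

\noindent{\it Remark:} Let $\psi_0$ be a normalized ground state of $H_N$ and let $\Omega$ be the vacuum in $\cF_+$. By \eqref{eq:res} and \eqref{eq:ev}, $\|(1-B^{-1})U\psi_0\|\leq C\sqrt\delta$. The operator $1-B^{-1}$ annihilates $S\Omega$ and is at least $1/2$ on its orthogonal complement. Hence $\|U\psi_0-S\Omega\|\leq CN^{(\beta-1)/2}$, for a suitable choice of the phase of $\psi_0$.

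\section{Analysis of the excitation Hamiltonian}\label{sec:an}

It remains to prove Theorem \ref{thm:comp}. We write the operator $X_{xy}$ from \eqref{eq:L} as
\begin{equation}\label{eq:X}
X_{xy}=N+\check\eta(x-y)+Y_{xy},\qquad Y_{xy}=\Psi_{xy}+R_{xy},
\end{equation}
where
\[
\Psi_{xy}=\check a_x\check a_y-\check\eta(x-y),\qquad R_{xy}=(\check a_x+\check a_y)\sqrt{\cN_0}-r,\qquad r=N-\sqrt{\cN_0(\cN_0-1)} .
\]
We also define
\[
Z=g_0\Big(r-\frac12\Big)+\sum_pg_p\,a_p^*a_p .
\]
Since $0\leq r\leq\min(N,\cN+1)$ and $|g_p|\leq2\mu$, we have
\begin{equation}\label{eq:Z}
\pm Z\leq4\mu(\cN+1).
\end{equation}
We first show that $A-B=Y^*Y-Z$. We then show that $R^*R$ nearly cancels $Z$, and that $\Psi$ is small.

\subsection{Completing the square}

\begin{lemma}\label{lm:square}
In the sense of forms, for all $\xi',\xi\in D(\cL^{1/2})$,
\begin{equation}\label{eq:square}
\langle\xi',A\xi\rangle=\langle\xi',B\xi\rangle+\langle Y\xi',Y\xi\rangle_v-\langle\xi',Z\xi\rangle .
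\end{equation}
\end{lemma}

\begin{proof}
For fixed $N$, each term is continuous in the form norm of $\cL$, by Lemma \ref{lm:diag}, \eqref{eq:X} and \eqref{eq:Z}. By density and polarization, we may assume that $\xi'=\xi$ is a normalized, finite linear combination of occupation number vectors. With the real number $F=N+\check\eta(x-y)$, we have
\[
\|X_{xy}\xi\|^2=\|Y_{xy}\xi\|^2+2F\,\mathrm{Re}\,\langle\xi,X_{xy}\xi\rangle-F^2 .
\]
We integrate this against $\frac12v(x-y)$. The function $v(N+\check\eta)$ has Fourier coefficients $g_p$, and the terms of $X_{xy}$ that are linear in $\check a$ drop out because $\int\check a_x\,dx=0$. Using \eqref{eq:vf2} for the last term, we find
\[
\|X\xi\|_v^2=\|Y\xi\|_v^2+\mathrm{Re}\sum_pg_p\langle\xi,a_pa_{-p}\xi\rangle+g_0\langle\xi,(N-r)\xi\rangle-\frac N2g_0+\sum_p\frac{g_p^2}{4p^2}.
\]
Adding $\langle\xi,\cK\xi\rangle$ and comparing with \eqref{eq:EN} and \eqref{eq:Q} gives \eqref{eq:square}.
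\end{proof}

\subsection{Analysis of $R$}

\begin{lemma}\label{lm:R}
For $\xi'\in D(\cN^{1/2})$ and $\xi\in D(\cN)$,
\begin{equation}\label{eq:R1}
\|(\cN+1)^{1/2}R\xi\|_v\leq C\|(\cN+1)\xi\|
\end{equation}
and
\begin{equation}\label{eq:R2}
\big|\langle R\xi',R\xi\rangle_v-\langle\xi',Z\xi\rangle\big|\leq C\sqrt\delta\,\|(\cN+1)^{1/2}\xi'\|\,\|(\cN+1)\xi\| .
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{eq:R1} follows from \eqref{eq:ax}, since $\int v\leq1/N$, $\cN_0\leq N$ and $r^2\leq N(\cN+1)$.

In $\langle R\xi',R\xi\rangle_v$, the terms linear in $\check a$ or $\check a^*$ again integrate to zero. What remains is the form of the operator
\[
R^*R=\frac\mu{2N}\,r^2+\frac{\cN_0}N\sum_p(w_0+w_p)\,a_p^*a_p .
\]
Therefore
\begin{equation}\label{eq:RZ}
\begin{split}
R^*R-Z=\;&\sum_p(w_0-g_0+w_p-g_p)\,a_p^*a_p+\frac\mu{2N}\,r^2\\
&-\Big(1-\frac{\cN_0}N\Big)\sum_p(w_0+w_p)\,a_p^*a_p-g_0\Big(r-\frac12-\cN\Big).
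\end{split}
\end{equation}
All operators here are functions of the occupation numbers, so we can estimate them as numbers. By Lemma \ref{lm:scat} ii), the first sum is at most $2\delta\cN$ in absolute value. With $\theta=\min(1,(\cN+1)/N)$, we have
\[
\frac{r^2}N\leq\theta(\cN+1),\qquad 0\leq1-\frac{\cN_0}N\leq\theta,\qquad \Big|r-\frac12-\cN\Big|\leq\theta(\cN+1).
\]
The last inequality is clear for $\cN\geq N$, where $r=N$ and $\theta=1$. For $\cN<N$ it follows from
\[
0\leq r-\frac12-\cN=\cN_0-\frac12-\sqrt{\cN_0(\cN_0-1)}\leq\frac1{\cN_0}\leq\frac{\cN+1}N .
\]
Since $\theta\leq\sqrt{(\cN+1)/N}$, we conclude from \eqref{eq:RZ} that $|R^*R-Z|\leq C\sqrt\delta\,(\cN+1)^{3/2}$. This implies \eqref{eq:R2}, because $R^*R-Z$ commutes with $\cN$.
\end{proof}

\subsection{Analysis of $\Psi$}

The next lemma says that, on vectors with bounded Bogoliubov energy, $\check a_x\check a_y$ acts at short distances essentially as multiplication by $\check\eta(x-y)$.

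\begin{lemma}\label{lm:Psi}
For $k=1,2$ and $\xi\in D(B^{k/2})$,
\begin{equation}\label{eq:Psi}
\|(\cN+1)^{k/2-1}\Psi\xi\|_v\leq C\sqrt\delta\,\|B^{k/2}\xi\| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:d}, we have $\check a_x=c_x+b_x^*$ with
\[
c_x=\sum_pe^{ip\cdot x}\gamma_p^{-1}d_p,\qquad b_x^*=\sum_pe^{ip\cdot x}\,t_p\,a_{-p}^* .
\]
Since $[\check a_y,b_x^*]=\sum_pt_pe^{ip\cdot(x-y)}$, it follows that
\begin{equation}\label{eq:Psi3}
\Psi_{xy}=\check a_yc_x+b_x^*\check a_y+\sum_p(t_p-\eta_p)\,e^{ip\cdot(x-y)} .
\end{equation}
Write $W=(\cN+1)^{k/2-1}$. For fixed $y$, the function $x\mapsto W\check a_yc_x\xi$ has mean zero. We apply \eqref{eq:sob} and Parseval's identity in $x$, then \eqref{eq:ax} in $y$, and finally \eqref{eq:dB}:
\[
\begin{split}
\int_{\Lambda^2}v(x-y)\|W\check a_yc_x\xi\|^2dx\,dy&\leq\delta\sum_pp^2\int_\Lambda\|W\check a_yd_p\xi\|^2dy\\
&\leq\delta\sum_pp^2\,\|(\cN+1)^{(k-1)/2}d_p\xi\|^2\leq C\delta\,\|B^{k/2}\xi\|^2 .
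\end{split}
\]
For the second term in \eqref{eq:Psi3}, the bounds \eqref{eq:std} and \eqref{eq:t} give
\[
\|Wb_x^*\check a_y\xi\|\leq C\|(\cN+1)^{(k-1)/2}\check a_y\xi\|,
\]
uniformly in $x$. The third term is a number, bounded uniformly in $x$, $y$ and $N$ by \eqref{eq:t}. Using $\int v\leq1/N$ and \eqref{eq:ax}, we see that these two terms contribute at most $CN^{-1/2}\|(\cN+1)^{k/2}\xi\|$ to the left side of \eqref{eq:Psi}. The claim now follows from \eqref{eq:NB}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp}}\label{sec:end}

By \eqref{eq:Z} and \eqref{eq:NB}, we have $Z\leq C\mu B$, with $C$ independent of $\kappa$. We take $\kappa$ so small that $C\mu\leq1/2$. Lemma \ref{lm:square} then shows that, for all $\xi'\in D(\cL^{1/2})$,
\begin{equation}\label{eq:coer}
\langle\xi',A\xi'\rangle\geq\frac12\|B^{1/2}\xi'\|^2+\|Y\xi'\|_v^2 .
\end{equation}
This proves part a).

Let $\xi\in D(B)$. Then $\xi\in D(\cK^{1/2})\cap D(\cN)$ by Lemma \ref{lm:diag}, and $\|X\xi\|_v<\infty$ by \eqref{eq:X}, \eqref{eq:R1} and \eqref{eq:Psi} with $k=2$. Thus $\xi\in D(\cL^{1/2})$. By Lemma \ref{lm:square} and $Y=\Psi+R$, the difference to be estimated in \eqref{eq:comp} equals
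\[
\langle Y\xi',\Psi\xi\rangle_v+\langle\Psi\xi',R\xi\rangle_v+\big[\langle R\xi',R\xi\rangle_v-\langle\xi',Z\xi\rangle\big].
\]
For the first term, \eqref{eq:Psi} with $k=2$ gives
\[
|\langle Y\xi',\Psi\xi\rangle_v|\leq C\sqrt\delta\,\|Y\xi'\|_v\,\|B\xi\| .
\]
In the second term we move half a power of $\cN+1$ from left to right. By \eqref{eq:Psi} with $k=1$, \eqref{eq:R1} and \eqref{eq:NB},
\[
|\langle\Psi\xi',R\xi\rangle_v|\leq\|(\cN+1)^{-1/2}\Psi\xi'\|_v\,\|(\cN+1)^{1/2}R\xi\|_v\leq C\sqrt\delta\,\|B^{1/2}\xi'\|\,\|B\xi\| .
\]
The third term obeys the same bound, by \eqref{eq:R2} and \eqref{eq:NB}. Finally, \eqref{eq:coer} bounds both $\|Y\xi'\|_v$ and $\|B^{1/2}\xi'\|$ by $\sqrt2\,\|A^{1/2}\xi'\|$. This proves part b). \qed

\end{document}
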